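# Critical points of the Yang-Mills functional via a double cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give an elementary proof of Gritsch's theorem on non minimal $SU(2)$-invariant Yang-Mills connections over the 4-manifolds $M_{2g}$. For every invariant metric we write down a $2g$-dimensional torus of irreducible Yang-Mills connections on each spinor bundle. They are neither self dual nor anti self dual unless a certain area equals $4\pi|2g-1|$. The only differential equation to be solved is $da=\rho$ on a closed surface. The proof also covers $g=1$, which the second part of the original theorem excludes.

## 1 Introduction

In this paper we construct Yang-Mills connections over the spin 4-manifolds
$$M_{2g}=(\Sigma\times S^2)/\sigma,\qquad \sigma(x,y)=(\tau x,-y),$$
introduced by U. Gritsch in [Gr]. Here $\Sigma$ is a closed oriented surface of genus $2g$, and $\tau$ is the reflection in a circle which cuts $\Sigma$ into two halves of genus $g$. The group $SU(2)$ acts by rotating $S^2$, and the action lifts to the spinor bundles $\Delta^+$ and $\Delta^-$.

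On $\Sigma\times S^2$ each invariant metric is conformal to the product of a unique metric on $\Sigma$ with the unit sphere (lemma 2.2.1). Let $V$ be the area of that metric on $\Sigma$. Our result, proved in section 3.3, is

**Theorem 3.3.1.** *Let $g\ge 0$ and give $M_{2g}$ any $SU(2)$-invariant metric. On each of the bundles $\Delta^+$ and $\Delta^-$ the following hold.*

*(i) The functional $\mathcal{YM}:\mathcal B_{SU(2)}\to\mathbf R$ on the invariant orbit space has a family of distinct critical points parametrized by a torus of dimension $2g$. In particular it has at least $2g+1$ critical points. The members of the family are irreducible Yang-Mills connections, and they remain distinct in the full orbit space $\mathcal B$.*

*(ii) If $V\neq 4\pi|2g-1|$, then no member of the family is self dual or anti self dual. This condition holds on an open and dense set of invariant metrics.*

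This contains [Gr, Theorem 3.4.10]. That theorem gives $2g+1$ critical points on each bundle for every invariant metric. For $g\ne1$ and a generic invariant metric, it adds that one critical point on each bundle fails the (anti) self duality equation allowed by the sign of $c_2$. As in [Gr], we call such a critical point non minimal.

Non minimal Yang-Mills connections with group $SU(2)$ were found on $S^4$ by Sibner, Sibner and Uhlenbeck [SSU] and by Sadun and Segert [SS]. Parker [Pa] proposed looking for them by Morse theory on spaces of invariant connections, and Råde [Rå] proved the Palais-Smale condition that this requires. Gritsch's proof, the only earlier one known to us, combines Råde's theorem with the homotopy type of $\mathcal B_{SU(2)}$, Lusternik-Schnirelman theory, an equivariant generic metrics theorem and the $G$-index theorem. We use none of these.

Our strategy is to work on the double cover $\Sigma\times S^2$. There, for a product metric, Clifford multiplication by the area form of $\Sigma$ is a parallel endomorphism $J$ of $\Delta^\pm$, and the curvature of the spin connection is a 2-form times $J$. Adding $aJ$ to the connection, for a suitable 1-form $a$ on $\Sigma$, makes this 2-form harmonic. Both $a$ and $J$ change sign under $\sigma$, so the new connection descends to $M_{2g}$.

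The ideas behind this are known. Invariant connections on $\Sigma\times S^2$ correspond to abelian Higgs fields on $\Sigma$, by the reduction of Witten [Wi] and García-Prada [GP]. In that language our connections have zero Higgs field. They are the *normal phase solutions* of Ginzburg-Landau theory, which are known to form a torus (see [NO, §§1–2]), and the exceptional value of $V$ corresponds to Bradlow's threshold [Br]. On $M_{2g}$ their holonomy lies in $Pin(2)$, so the associated $SO(3)$-connections are *twisted reducibles* in the sense of Kronheimer and Mrowka [KM]. Frøyshov [Fr, §4] constructs instantons of that type by a similar linear correction. As $SU(2)$-connections ours have stabilizer $\{\pm1\}$, which is the meaning of irreducible in [Gr] and [Rå]. What we add is the observation that these solutions exist on the spinor bundles of $M_{2g}$ and give the whole of Gritsch's theorem. The proof does not depend on the papers just named.

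Section 2 describes the invariant metrics and the spin connection. In section 3.1 we construct the connections, in section 3.2 we decide which are gauge equivalent, and in section 3.3 we deduce the theorem.

## 2 The geometry of the manifold $M_{2g}$

### 2.1 Notation and conventions

Put $X=\Sigma\times S^2$ and $M=M_{2g}$. The involution $\sigma$ is free and preserves the product orientation, so $M$ is a closed oriented 4-manifold. We pull bundles back from $M$ to $X$ without changing their names. Metrics, connections and gauge transformations over $M$ are then the $\sigma$-invariant ones over $X$.

Let $s$ be the metric of the unit sphere $S^2$ and $\nu$ its area form. Forms on $\Sigma$ or $S^2$ are also regarded as forms on $X$. A form $\alpha$ on $\Sigma$ is *odd* if $\tau^*\alpha=-\alpha$, and the *odd part* of any form $\alpha$ is $\frac12(\alpha-\tau^*\alpha)$. The area form of a $\tau$-invariant metric is odd.

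For an equivariant $SU(2)$-bundle over $M$, let $\mathcal B$ be the space of connections modulo gauge transformations. Let $\mathcal B_{SU(2)}$ be the space of invariant connections modulo invariant gauge transformations. The Euler-Lagrange equation of $\mathcal{YM}(A)=\int_M|F_A|^2$ is the Yang-Mills equation $d_A{*F_A}=0$. An invariant solution is stationary under all variations, hence under the invariant ones, so it is a critical point on $\mathcal B_{SU(2)}$.

All data are smooth. Metrics of finite regularity are treated in remark 3.3.3.

### 2.2 The invariant metrics

**Lemma 2.2.1.** *The $SU(2)$-invariant metrics on $M$ are exactly those which pull back to $r^2(h+s)$, where $r$ is a positive function and $h$ a metric on $\Sigma$, both $\tau$-invariant. The pair $(r,h)$ is unique.*

*Proof.* Take an invariant metric and pull it back to $X$. The half turn about the axis through $y$ fixes the point $(x,y)$, and acts as $+1$ on $T_x\Sigma$ and as $-1$ on $T_yS^2$. Hence these two planes are orthogonal. On $\{x\}\times S^2$ the metric is rotation invariant, so it equals $r(x)^2s$ for a unique $r(x)>0$. On $T_x\Sigma$ it does not depend on $y$, because $SU(2)$ is transitive on $S^2$, and we write it as $r(x)^2h_x$. The antipodal map preserves $s$, so $\sigma$ preserves $r^2(h+s)$ if and only if $\tau$ preserves $r$ and $h$. This also gives the converse. ∎

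We write $\omega$ for the area form of $h$ and put $V=\int_\Sigma\omega$. In dimension four the Hodge star on 2-forms is conformally invariant. For the metric $r^2(h+s)$ we therefore have
$$*\omega=\nu,\qquad *\nu=\omega. \tag{2.2.2}$$

### 2.3 The spinor bundles

The manifold $M$ is spin. To see this, embed $\Sigma$ in $\mathbf R^3$ so that $\tau$ is the reflection in a plane. Then $\sigma$ is the restriction to $X\subset\mathbf R^6$ of a linear involution with four eigenvalues $-1$, and it preserves the outward unit normal fields of both factors. So $TM\oplus\mathbf R^2\cong\mathbf R^2\oplus\lambda^{\oplus4}$, where $\lambda$ is the real line bundle of the double cover. Thus $w(TM)=(1+w_1(\lambda))^4=1+w_1(\lambda)^4$, and $w_2(TM)=0$.

Fix any spin structure. The action of $SU(2)$ lifts to it uniquely, since $SU(2)$ is simply connected. The resulting equivariant $SU(2)$-bundles $\Delta^\pm$ do not depend on the invariant metric, because the positive self-adjoint automorphism of $TM$ carrying one invariant metric to another identifies their frame bundles equivariantly.

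We may therefore build $\Delta^\pm$ from a fixed product metric $h_0+s$, with $h_0$ invariant under $\tau$. Let $\omega_0$ be the area form of $h_0$ and $K$ its Gauss curvature. Let $A_0$ be the spin connection of $h_0+s$ on $\Delta^\pm$. It is defined over $M$ and is $SU(2)$-invariant. In curvature formulas the sign $\pm$ always refers to the choice of bundle.

**Lemma 2.3.1.** *Over $X$ there is an $SU(2)$-invariant, $A_0$-parallel section $J$ of $\mathfrak{su}(\Delta^\pm)$ such that*
$$J^2=-1,\qquad \sigma^*J=-J,\qquad F_{A_0}=-\tfrac12\,(K\omega_0\pm\nu)\,J .$$

*Proof.* Let $e_1,e_2$ and $e_3,e_4$ be local oriented orthonormal frames of $(\Sigma,h_0)$ and $(S^2,s)$, with $e_i^2=-1$ in the Clifford algebra. Let $J=e_1e_2$ be Clifford multiplication by $\omega_0$. It has square $-1$ and lies in $\mathfrak{spin}(4)$, which acts on $\Delta^\pm$ through $\mathfrak{su}(2)$. The form $\omega_0$ is parallel, is $SU(2)$-invariant and changes sign under $\sigma$, so the same is true of $J$. On $\Delta^\pm$ we have $-e_1e_2e_3e_4=\pm1$, and hence $e_3e_4=\pm J$.

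The Levi-Civita connection of the product is determined by $\nabla e_1=\theta\otimes e_2$ and $\nabla e_3=\theta'\otimes e_4$, where $d\theta=-K\omega_0$ and $d\theta'=-\nu$. In the associated spinor frame the spin connection is $d+\frac12\sum_{i<j}\langle\nabla e_i,e_j\rangle\, e_ie_j$ ([LM, Theorem II.4.14]). Thus
$$A_0=d+\tfrac12(\theta\pm\theta')J .$$
In this frame $J$ is a constant matrix, so $F_{A_0}=\frac12(d\theta\pm d\theta')J$. ∎

## 3 A torus of critical points

### 3.1 Construction of the connections

Fix an invariant metric $r^2(h+s)$. For an odd real 1-form $a$ on $\Sigma$ put
$$A_a=A_0+aJ .$$
The form $aJ$ is invariant under both $\sigma$ and $SU(2)$, so $A_a$ is an invariant connection on $\Delta^\pm$ over $M$. Since $J$ is $A_0$-parallel and commutes with $aJ$, it is also $A_a$-parallel, and $F_{A_a}=F_{A_0}+(da)J$. We consider the equation
$$2\,da=K\omega_0-\kappa\,\omega,\qquad\text{where}\quad \kappa=\frac{4\pi(1-2g)}{V}. \tag{3.1.1}$$

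**Proposition 3.1.2.** *Equation 3.1.1 has an odd solution. For every odd solution $a$ the connection $A_a$ is Yang-Mills. It is self dual or anti self dual if and only if $V=4\pi|2g-1|$.*

*Proof.* By the Gauss-Bonnet theorem $\int_\Sigma K\omega_0=4\pi(1-2g)$. So the right hand side of 3.1.1 has integral zero and is exact. It is also odd, so the odd part of any solution is again a solution.

For an odd solution $a$, lemma 2.3.1 and 2.2.2 give
$$F_{A_a}=-\tfrac12(\kappa\,\omega\pm\nu)\,J,\qquad *F_{A_a}=-\tfrac12(\kappa\,\nu\pm\omega)\,J. \tag{3.1.3}$$
The forms $\omega$ and $\nu$ are closed and $J$ is parallel. Hence $d_{A_a}{*F_{A_a}}=0$. The two expressions in 3.1.3 agree up to sign exactly when $|\kappa|=1$, that is, when $V=4\pi|2g-1|$. ∎

### 3.2 The gauge equivalence classes

**Proposition 3.2.1.** *Let $a$ and $a'$ be odd solutions of 3.1.1. Then $A_a$ and $A_{a'}$ are gauge equivalent over $M$ if and only if all periods of the closed form $a'-a$ lie in $2\pi\mathbf Z$. In that case the gauge transformation can be taken $SU(2)$-invariant. The stabilizer of $A_a$ in the gauge group is $\{1,-1\}$.*

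*Proof.* Suppose that $u^*A_a=A_{a'}$. By 3.1.3 the two connections have the same curvature, which is a nowhere vanishing 2-form times $J$. So $u$ commutes with $J$. The centralizer of $J$ in $SU(2)$ is the circle it generates, so $u=e^{\phi J}$ for a map $\phi:X\to\mathbf R/2\pi\mathbf Z$. For $u$ of this form we have
$$u^*A_a=A_a+(d\phi)J,$$
and $u$ is $\sigma$-invariant if and only if $\phi\circ\sigma=-\phi$. Hence $a'-a=d\phi$ has periods in $2\pi\mathbf Z$. If $a'=a$, then $\phi$ is a constant with $\phi=-\phi$, so $u$ is $1$ or $-1$.

Conversely, suppose that the periods lie in $2\pi\mathbf Z$. Choose a fixed point $x_0$ of $\tau$ and put $\phi(x,y)=\int_{x_0}^x(a'-a)$ modulo $2\pi$. Since $a'-a$ is odd, $\phi\circ\sigma=-\phi$. So $e^{\phi J}$ is an invariant gauge transformation over $M$ which takes $A_a$ to $A_{a'}$. ∎

### 3.3 Proof of the main theorem

**Theorem 3.3.1.** *Let $g\ge 0$ and give $M_{2g}$ any $SU(2)$-invariant metric. On each of the bundles $\Delta^+$ and $\Delta^-$ the following hold.*

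*(i) The functional $\mathcal{YM}:\mathcal B_{SU(2)}\to\mathbf R$ on the invariant orbit space has a family of distinct critical points parametrized by a torus of dimension $2g$. In particular it has at least $2g+1$ critical points. The members of the family are irreducible Yang-Mills connections, and they remain distinct in the full orbit space $\mathcal B$.*

*(ii) If $V\neq 4\pi|2g-1|$, then no member of the family is self dual or anti self dual. This condition holds on an open and dense set of invariant metrics.*

*Proof.* By propositions 3.1.2 and 3.2.1, equation 3.1.1 has odd solutions, and each gives an irreducible invariant Yang-Mills connection. All odd solutions are obtained from one of them by adding closed odd 1-forms.

Choose loops $\gamma_1,\dots,\gamma_{2g}$ which form a basis for the first homology of one half of $\Sigma$. Together with their mirror images $\tau\gamma_i$ they form a basis of $H_1(\Sigma;\mathbf Z)$. A closed odd form has opposite periods $t_i$ and $-t_i$ on $\gamma_i$ and $\tau\gamma_i$. Every $(t_1,\dots,t_{2g})\in\mathbf R^{2g}$ occurs: take any closed form with these $4g$ periods and pass to its odd part.

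By proposition 3.2.1 the classes of our connections, in $\mathcal B_{SU(2)}$ and in $\mathcal B$ alike, are therefore in bijection with $(\mathbf R/2\pi\mathbf Z)^{2g}$. This set is one point if $g=0$ and is infinite if $g\geq1$, so it has at least $2g+1$ elements. We have shown (i).

The first statement of (ii) is part of proposition 3.1.2. The area $V$ depends continuously on the metric in the $C^0$ topology, so the condition $V\ne4\pi|2g-1|$ is open. If it fails for $r^2(h+s)$, then it holds for the invariant metrics $r^2(th+s)$ with $t>1$, since for these the area is $tV$. They converge to the given metric as $t\to1$, so the condition is dense. ∎

*Remark 3.3.2.* Formula 3.1.3 also gives the Chern numbers and the energy. We have $\int_M\omega\wedge\nu=2\pi V$. With the norm $|\xi|^2=-\operatorname{tr}\xi^2$ on $\mathfrak{su}(2)$ we obtain
$$c_2(\Delta^\pm)=\frac1{8\pi^2}\int_M\operatorname{tr}(F_{A_a}\wedge F_{A_a})=\mp\frac{\kappa V}{4\pi}=\pm(2g-1),$$
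in agreement with [Gr], and
$$\mathcal{YM}(A_a)=\pi V(1+\kappa^2)=8\pi^2|2g-1|+\frac{\pi}{V}\bigl(V-4\pi|2g-1|\bigr)^2 .$$
The first summand is the topological lower bound $8\pi^2|c_2|$, and the second is the amount by which our connections exceed it.

*Remark 3.3.3.* The generic metrics in [Gr] are of class $C^q$ with $q\ge1$, and the orbit spaces there are completed in Sobolev or Morrey norms. The proof applies in that setting too. The reference objects $h_0$, $A_0$ and $J$ remain smooth, and the right hand side $\rho$ of 3.1.1 is of class $C^q$. If $d^*$ and $G$ are the codifferential and Green operator of $h_0$, then $a=\frac12d^*G\rho$ is an odd solution lying in $C^q\cap L^{q+1,2}$. So $A_a$ belongs to either completion. Elements of the completed gauge groups are continuous, and one relating two such connections satisfies $du=uA_{a'}-A_au$ locally. It is therefore of class $C^1$, which is all that proposition 3.2.1 needs. The argument for openness and density holds in every $C^q$ topology.
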